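# Asymptotic optimality of the Whittle index policy is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whittle conjectured that his index policy for restless bandits becomes optimal as the number of arms grows. The conjecture can fail. The general positive results assume a global attractor or a bounded hitting time, and these assumptions are usually checked by simulation. We prove that no algorithm decides for which discrete-time bandits the conjecture holds, and that no decidable sufficient condition covers all bandits with a global attractor. This is true for indexable arms on a fixed state space, with all transition probabilities bounded below. The attractor and hitting-time assumptions are themselves undecidable, even when the fixed point is nonsingular and locally stable. As a by-product, stability is undecidable for continuous piecewise linear systems with two pieces.

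## 1. Introduction

### 1.1 The question

A restless bandit has $N$ identical arms with a finite state space $S$, transition matrices $P^0$ (passive) and $P^1$ (active), and rewards $r(s,0),r(s,1)$. At each step exactly $\alpha N$ arms are activated, and the arms then move independently. We consider only $N$ for which $\alpha N$ is an integer. The objective is the long-run average reward per arm. Our matrices will be strictly positive, so the initial state does not matter.

Give a single arm a subsidy $\nu$ for each passive step. The arm is *indexable*, with indices $\nu_s$, if the passive action attains the maximum in the average-reward optimality equation at $s$ exactly when $\nu\ge\nu_s$. The *Whittle index policy* [1] activates the arms of highest index. Let $\mathrm{gap}_N$ be the optimal reward per arm minus that of this policy. The policy is *asymptotically optimal* if $\mathrm{gap}_N\to0$.

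Under any priority policy, the empirical distribution $X_t$ of the arms is a Markov chain with
$$\mathbb E[X_{t+1}\mid X_t=x]=\phi(x).$$
The *mean-field map* $\phi$ is continuous, piecewise affine and independent of $N$. A fixed point $x^*$ is *singular* if $\alpha$ equals the total $x^*$-mass of the states above some priority level. Three assumptions recur in the literature.

- **(GA)** Every orbit of $\phi$ converges to $x^*$.
- **(UGA)** This convergence is uniform in the initial point.
- **(HT)** For each neighbourhood of $x^*$, the expected time for $X_t$ to reach it from the worst initial state stays bounded as $N\to\infty$.

### 1.2 Previous results

Weber and Weiss [2] proved asymptotic optimality in continuous time under (GA). They gave a counterexample without it, and showed that (GA) is automatic for three states. Verloop [3] extended their theorem to a class of priority policies and noted that (GA) is often verified only numerically. Gast, Gaujal and Yan [4] proved that $\mathrm{gap}_N$ is exponentially small under (UGA) when $x^*$ is nonsingular.

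In scheduling, global optimality has been derived from (HT) [5–7]. In particular, (HT) is Assumption 3 in the work of Kriouile, Assaad and Larrañaga [6] on delay-aware scheduling, where it is supported by simulation. It has been removed in special models, such as a two-class age-of-information problem [8].

Hong, Xie, Chen and Wang avoid attractor assumptions by using other policies. They obtain a gap $O(N^{-1/2})$ for aperiodic unichain arms [9], and an exponentially small gap under nondegeneracy and local stability [10]. These results leave open whether a checkable criterion exists for Whittle's own policy.

Computing an optimal policy is PSPACE-hard [11], but that says nothing about the limit of $\mathrm{gap}_N$. Global stability is undecidable for general continuous piecewise affine maps and for saturated linear systems [12]. There are related results for queueing networks [13], model predictive control [14] and Hawkes processes [15]. They do not apply to $\phi$, which consists of two stochastic matrices and one scalar budget. Moreover, failure of (GA) does not by itself imply a positive limiting gap, since a competing attractor may carry no stationary mass in the limit.

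### 1.3 New results

Call an instance *regular* if its data are rational, its rewards lie in $[0,1]$, its transition probabilities are positive, it is indexable with distinct indices, and the Whittle map $\phi$ has a unique fixed point $x^*$.

Fix disjoint computably enumerable sets $\mathcal A,\mathcal B\subset\mathbb N$ that no decidable set separates. For example, take the programs that halt with output 0 and those that halt with output 1.

**Theorem 1.** There are a finite set $S$, a constant $c>0$, and an algorithm that maps each $e\in\mathbb N$ to a regular instance on $S$, with all transition probabilities at least $c$, such that:

- if $e\in\mathcal A$, then (UGA) holds and $\mathrm{gap}_N=O(N^{-1/2})$;
- if $e\in\mathcal B$, then $\lim_N\mathrm{gap}_N$ exists and is at least $c$.

**Corollary.** For regular instances on $S$:

1. Asymptotic optimality of the Whittle index policy is undecidable.
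2. No decidable property is implied by (UGA) and implies asymptotic optimality.
3. No algorithm outputs, for every instance, an $N$ such that $|\mathrm{gap}_N-\lim_M\mathrm{gap}_M|<c/2$ whenever the limit exists.

Indeed, each such algorithm would separate $\mathcal A$ from $\mathcal B$. For item 3, note that $\mathrm{gap}_N$ is a computable rational number.

The instances in Theorem 1 are singular. The standard assumptions remain undecidable under the most favourable local conditions.

**Theorem 2.** There is an algorithm that maps each $e$ to a regular instance on a fixed state space, with $x^*$ nonsingular and $\phi$ a contraction near $x^*$, such that:

- if $e\in\mathcal A$, then (GA), (UGA) and (HT) all hold;
- if $e\in\mathcal B$, then all three fail, and the worst expected hitting time of some neighbourhood of $x^*$ is $e^{\Omega(N)}$.

Blondel and Tsitsiklis [16] proved that stability is NP-hard for linear systems that switch across one hyperplane. To my knowledge, decidability has remained open.

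**Theorem 3.** In some fixed dimension, global asymptotic stability of
$$z_{t+1}=Az_t+b\,\max(0,w^{\mathsf T}z_t),$$
with $A,b,w$ rational, is undecidable. So is convergence of all trajectories to $0$.

**Scope.** The fixed state spaces are enormous, and the results concern discrete time. They do not rule out proofs for particular models, such as that of [6]. I do not determine whether asymptotic optimality itself is decidable among nonsingular, locally stable instances.

### 1.4 Method

Sections 2 and 3 build a neural network that dies out if $e\in\mathcal A$ and has an attracting cycle if $e\in\mathcal B$. Section 4 is the main step. It converts any such network into one scalar recurrence with small, time-invariant coefficients, and classifies all its bi-infinite solutions. Section 5 realizes the recurrence with an indexable arm. Section 6 passes to the stationary law of the $N$ arms.

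The use of Hooper's theorem for global stability comes from [12]. Coding stacks by real numbers is standard [18]. Time-multiplexing a network through one node is also a known idea [19]; here it must work without an external clock and from every initial condition. Section 6 compares rare transitions in the spirit of Freidlin and Wentzell [20].

Throughout, $\sigma(u)=\min(1,\max(0,u))$, applied coordinatewise. An *entire orbit* of a map is an orbit indexed by all of $\mathbb Z$.

## 2. A computation that halts from every configuration

A machine is *mortal* if it halts from every configuration, with arbitrary state and arbitrary infinite memory contents. By compactness, a mortal machine halts within a bounded number of steps. We use the following result.

**Hooper's theorem** [17]**.** For every computably enumerable set $\mathcal C$, one can compute from $e$ a one-tape Turing machine that is mortal if and only if $e\in\mathcal C$.

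A *stack machine* has a finite control and finitely many stacks, each holding an infinite binary sequence. An instruction either pushes a bit, or pops a bit and branches on it. The *initial configuration* has state $0$ and all bits $0$.

**Lemma 1.** From $e$ one can compute a six-stack machine $M_e$, with halting states *accept* and *reject*, that is mortal whenever $e\in\mathcal A\cup\mathcal B$. From the initial configuration it rejects if $e\in\mathcal A$ and accepts if $e\in\mathcal B$.

*Proof.* Given a Turing machine $H$, define a nondeterministic machine $H'$ with a new start state and a new tape symbol "?". From the start state, $H'$ chooses any state of $H$. It then follows $H$, except that on reading "?" it chooses a symbol of $H$ and acts as if it had read that symbol.

After its first move, a computation of $H'$ is a run of $H$ on a suitably filled tape. So if $H$ is mortal, all computations of $H'$ have length at most some $n_0$. If $H$ is not mortal, $H'$ has an infinite computation from the start state on the all-"?" tape.

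Let $D_H$ be the following depth-first search. Two stacks hold the tape of $H'$, and a third holds records of moves. The control holds the state of $H'$ and the next choice to try.

- If a choice remains, make that move, push the record (old state, old scanned symbol, choice), and begin with the first choice in the new configuration.
- Otherwise, pop a record. Check that the current state and the relevant tape cell are those that the recorded move would have produced. If so, undo the move and continue with the choice after the recorded one. If not, halt.

Symbols and records are coded by nonzero blocks of a fixed length. Every other block means "?" on the tape and causes a halt on the record stack. State $0$ begins the search at the start state of $H'$.

If $H$ is not mortal, then from its initial configuration $D_H$ searches an infinite tree and never halts.

Suppose $H$ is mortal, and start $D_H$ anywhere. After boundedly many steps it is at the beginning of one of the two operations above. Undoing a record that it has pushed restores the earlier configuration of $H'$ exactly. Hence, between two pops of records that were already on the stack, it performs part of a depth-first search of a finite tree. The old records that it successfully undoes form, in reverse order, a computation of $H'$, so there are at most $n_0$ of them. Thus $D_H$ is mortal.

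Apply this to the machines given by Hooper's theorem for $\mathcal A$ and for $\mathcal B$. Let $M_e$ alternate steps of the two searches, rejecting when the first halts and accepting when the second halts. ∎

An *expression* is a function built from coordinates and the constant $1$ by rational linear combinations, max and min. A family indexed by $e$ is *uniform* if it has one fixed form, and its coefficients are computable from $e$ and bounded independently of $e$.

**Lemma 2.** On $Q=[0,1]^{10}$ there are uniform expressions $f:Q\to Q$ and $v,g:Q\to[0,1]$ with the following properties. Call $\xi$ *valid* if $v(\xi)>0$, and *accepting* if it is valid and $g(\xi)=1$.

- **(a)** At valid points $g\in\{0,1\}$. At accepting points $f=0$.
- **(b)** If $e\in\mathcal A\cup\mathcal B$, there is $n_1$ such that any $n_1$ consecutive points of an $f$-orbit include an invalid or an accepting point.
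- **(c)** If $e\in\mathcal A$, the orbit of $0$ contains an invalid point. If $e\in\mathcal B$, it is a periodic orbit $O$ with exactly one accepting point, and $v=1$ on $O$.

*Proof.* We first make the control independent of $e$. Let $\omega$ be a binary list of the instructions of $M_e$, with successor states written in unary. An interpreter $U$ has the six stacks of $M_e$, a program stack and an address stack. It works in rounds.

1. In state $0$, a special instruction *load* overwrites the program stack with $\omega000\ldots$
2. It pops the address stack until a $0$ appears, discarding one program instruction for each $1$. It rejects if the program runs out.
3. It carries out the instruction now on top, which may be to accept or reject.
4. It pushes on the address stack a $0$ and then the successor's number in unary, and returns to state $0$.

The control of $U$ is fixed. Whatever the stacks contain, a round begun in state $0$ takes at most $\tau$ steps, where $\tau\ge1$ is computable from $e$. From state $0$, the interpreter either rejects or simulates $M_e$ from some configuration. Its initial configuration corresponds to that of $M_e$.

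Number the states of $U$ as $0,\dots,n-1$, with $n\ge4$. A point of $Q$ has a control coordinate, eight stack coordinates and a timer. The control coordinate represents the state $j$ for which $j/n$ is nearest. A stack coordinate $s$ represents the sequence whose first bit $i$ is $0$ if $s<3/8$ and $1$ otherwise, and whose remaining bits are those represented by $\sigma(4s-2i)$. Thus $0$ represents $000\ldots$, and $s\mapsto(s+2i)/4$ pushes the bit $i$.

For each state $j$ other than *reject*, take the box in which the control equals $j/n$ and the timer lies in $[0,1/4]$. If $j$ pops a stack, replace this box by the two sub-boxes in which that coordinate lies in $[0,1/4]$ or in $[1/2,3/4]$. Put $\eta=1/(4n)$. Distinct boxes are at sup-distance at least $4\eta$.

To each box $E$ attach an affine map $f_E$. For the accept box $E_{\rm acc}$ it is $0$. For the others it performs the instruction by the formulas above and sets the control to that of the successor. It resets the timer in state $0$ and otherwise adds $1/(4\tau)$ to it. For *load*, it uses the constant obtained by pushing the word $\omega$ onto $0$. Only this constant and $1/(4\tau)$ depend on $e$. Define
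$$v(\xi)=\max_E\Big(1-\frac{\operatorname{dist}(\xi,E)}\eta\Big)^+,\qquad g(\xi)=\sigma\Big(2-\frac{\operatorname{dist}(\xi,E_{\rm acc})}\eta\Big),$$
$$f(\xi)=\sum_E\min\Big\{\sigma(f_E(\xi)),\ \Big(2-\frac{\operatorname{dist}(\xi,E)}\eta\Big)^+\Big\},$$
with the minimum taken coordinatewise. At most one summand is nonzero. A valid point is within $\eta$ of exactly one box $E$, and there $f=\sigma\circ f_E$. This gives (a). It also shows that at valid non-accepting points, $f$ performs one step of $U$ on the represented configuration.

At valid points the timer is below $1/2$. So an orbit of valid non-accepting points visits state $0$ within $2\tau+1$ steps, and mortality of $M_e$ gives (b).

Along the orbit of $0$, until $U$ halts, the control is exact, the stacks lie in $[0,1/4]\cup[1/2,3/4]$, and the timer is at most $1/4$. Every such point therefore lies in a box unless its state is *reject*. This gives (c). ∎

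## 3. Two networks

A *network with threshold* $\beta\ge0$ is a self-map of a unit cube of the form
$$G=G_L\circ\dots\circ G_1,\qquad G_l(w)=\sigma(W_lw-\beta),\qquad L\ge2,$$
with rational matrices $W_l$. The output coordinates of $G_l$ are the *neurons of layer* $l$. The input layer $0$ is identified with layer $L$.

**Lemma 3.** For each $\beta\in\{0,1\}$ there is a uniform family of networks $G$ with threshold $\beta$, acting on triples $(a,b,q)\in[0,1]^2\times Q$, such that:

- **(i)** If $e\in\mathcal A$, the only entire orbit is $0$.
- **(ii)** If $e\in\mathcal B$, then $\Gamma=\{(1,1,\xi):\xi\in O\}$ is a periodic orbit. Every entire orbit with $a_n,b_n>3/4$ for all sufficiently negative $n$ lies in $\Gamma$.
- **(iii)** If $e\in\mathcal B$ and $\beta=0$, then $\Gamma'=\{(1,\frac23,\xi):\xi\in O\}$ is also a periodic orbit. Every forward orbit eventually lies in $\{0\}$, $\Gamma$ or $\Gamma'$. There are entire orbits that end in $\Gamma$ and tend, as $n\to-\infty$, to $0$ and to $\Gamma'$ respectively.

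*Proof.* For $a>0$ write $\xi=\min(q/a,1)$. Both networks fix $0$ and will have two properties.

- **(P1)** If $b=0$, then $G^2(a,b,q)=0$.
- **(P2)** If an orbit is defined from time $n-1$ and $b_n,b_{n+1}>0$, then $a_n,a_{n+1}>0$, the point $\xi_n$ is valid, and $\xi_{n+1}=f(\xi_n)$.

*The network for $\beta=0$.* For an expression $h$, form $\hat h(a,q)$ by replacing the constant $1$ by $a$ and each $\xi_i$ by $\min(q_i,a)$. Then $\hat h=a\,h(\xi)$ if $a>0$, and $\hat h=0$ if $a=0$. Define $G(a,b,q)=(a',b',q')$ by
$$a'=\sigma\big(\min\{a+\hat g,\ 4b\}\big),\qquad b'=\sigma\big(\min\{a+\hat g,\ 4\min(b,\hat v)-2a\}\big),\qquad q'=\sigma(\hat f).$$
The arguments of $\sigma$ are expressions without constants. The identities $u=u^+-(-u)^+$ and $\max(u,u')=u+(u'-u)^+$ compute them by layers $w\mapsto(Ww)^+$ followed by a linear map. Multiply the first matrix by a small fixed $\lambda>0$ and the last by $1/\lambda$. Then no intermediate value exceeds $1$, so $G$ is a network.

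If $b=0$, then $a'=b'=0$, and the next step gives $0$. This is (P1). If $b'>0$, then $\hat v>0$ and $4b>2a\ge a+\hat g$. So $\xi$ is valid and $a'=\sigma((1+g(\xi))a)$. Either $a'=a$ and $q'=af(\xi)$, or $\xi$ is accepting and $q'=0=f(\xi)$. This proves (P2). Note also that
$$a=1,\ q\in O\quad\Longrightarrow\quad b'=\sigma(4b-2).\tag{1}$$

*The network for $\beta=1$.* As above, take $L-1$ layers $w\mapsto(Ww)^+$, with values at most $1$, which on input $(a,q)=(1,q)$ compute $\lambda(1-v(q))$ and the numbers $\lambda(1-f_i(q))$. Give these neurons threshold $1$. Add to layer $l$ two neurons
$$A_l=\sigma(2A_{l-1}-1),\qquad B_l=\sigma(4B_{l-1}-1),\qquad A_0=a,\quad B_0=b,$$
and add $A_{l-1}$ to the input of every other neuron of layer $l$. When $a=1$, this cancels the thresholds.

Let $U_0,U_1,\dots,U_{10}\ge0$ be the eleven original neurons of layer $L-1$, divided by $\lambda$. The last layer is
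$$a'=\sigma\big(8(B_{L-1}-U_0)-1\big),\qquad b'=\sigma\big(4(B_{L-1}-U_0)-1\big),\qquad q_i'=\sigma\big(2A_{L-1}-U_i-1\big).$$
Here $b=0$ forces $a'=b'=0$, and $a=0$ forces $q'=0$. This gives (P1). Next, $b'>0$ forces $a'=1$. When $a=1$ we have $q'=f(q)$, and $b'>0$ forces $v(q)>0$. This gives (P2).

*Proof of (i).* By Lemma 2, an $f$-orbit stays valid for a bounded time only. By (P2), $b$ vanishes within a bounded time. By (P1), some power of $G$ is identically $0$.

*Proof of (ii).* Substitution shows that $\Gamma$ is a periodic orbit. For an entire orbit as in the statement, (P2) and Lemma 2(b) give accepting points at arbitrarily negative times. One step after such a time, $a=1$ and $q=0\in O$. Since $b>3/4$, one more step gives $b=1$ in either network. So the orbit is in $\Gamma$ at arbitrarily negative times, and hence always.

*Proof of (iii).* An orbit that never reaches $0$ has $b_n>0$ for all $n$. So $\xi_n$ enters $O$, and $a_n$ doubles once per lap until it equals $1$. From then on (1) applies. An orbit of $b\mapsto\sigma(4b-2)$ that avoids $0$ is constantly $2/3$ or eventually $1$.

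For the connecting orbits, let $(\xi_n)_{n\in\mathbb Z}$ run around $O$. The orbit from $\Gamma'$ is $(1,\min(1,\frac23+4^n),\xi_n)$. The orbit from $0$ is
$$(a_n,a_n,a_n\xi_n),\qquad a_n=1\ \ (n\ge0),\qquad a_n=\frac{a_{n+1}}{1+g(\xi_n)}\ \ (n<0).\tag{2}$$
∎

## 4. From a network to one scalar recurrence

Let $G$ be any network with threshold $\beta$. We construct a recurrence
$$y_t=\sigma(I_t-\beta),\qquad I_t=\sum_{j\ge1}\rho^jk_j\,y_{t-j}\qquad(t\in\mathbb Z),\tag{3}$$
with $0<\rho<1$ and $|k_j|\le1/2$. Each neuron will own several time slots in a long period. Negative coefficients at unused lags will force every solution to keep to this timetable or to its mirror image.

To exclude the mirror image, first make the replacements
$$W_1\ \to\ \begin{pmatrix}W_1\\-|W_1|\end{pmatrix},\qquad W_2\ \to\ \begin{pmatrix}W_2&W_2\end{pmatrix},\tag{4}$$
where $|W_1|$ is taken entrywise. The added neurons always equal $0$, so $G$ is unchanged.

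Let $\varepsilon=1/100$. Choose an integer $J\ge3$ such that all weights are at most $\varepsilon J/2$ in absolute value. Let $M$ be $J$ times the number of neurons in layers $1,\dots,L$, and put
$$D=\{10,10^2,\dots,10^M\},\qquad p=10^{M+1},\qquad\rho=1-\frac1{2p}.$$
Partition $D$ into *pools* of size $J$, one for each neuron, giving smaller numbers to earlier layers.

If $\sum_{d\in D}c_dd\equiv0\pmod p$ with integers $c_d$ and $\sum|c_d|\le6$, then every $c_d$ is $0$. Indeed, the sum is smaller than $p$ in absolute value, so it is $0$, and its lowest nonzero coefficient would have to be divisible by $10$. In particular, the differences $d'-d$ with $d'\ne d$ are distinct modulo $p$.

Define $k_j$ for $j\ge1$ as follows.

- If $j\notin D-D\pmod p$, then $k_j=-1/2$.
- If $j<p$ and $j\equiv d'-d$, where $d$ belongs to neuron $i$ of layer $l-1$ and $d'$ to neuron $i'$ of layer $l$, then $k_j=\rho^{-j}W_l(i',i)/J$.
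- Otherwise $k_j=0$.

Since $\rho^p\ge1/2$, coefficients of the second kind satisfy $|k_j|\le\varepsilon$. Also $k_{j+p}=k_j$ for $j\ge p$, and
$$\kappa:=\sum_{j\ge1}\rho^jk_j\le\varepsilon M^2-\frac{p-M^2}4\le-1.\tag{5}$$
For a uniform family of networks, $J$, $p$ and $\rho$ can be taken independent of $e$.

The *code* of an entire orbit $(w_n)$ of $G$ is the following sequence $y$. For $d\in D$, let $y_{np+d}$ be the value of the neuron that owns $d$, in the computation of $w_n$ from $w_{n-1}$. All other $y_t$ are $0$.

**Proposition 4.** The solutions $y:\mathbb Z\to[0,1]$ of (3) are exactly the time shifts of codes. A solution that is positive at three distinct residues in $D$ is itself a code.

*Proof.* Call two residues modulo $p$ *compatible* if their difference lies in $D-D$. Let $C(t)$ be the set of residues compatible with $t$. A *frame* is a set of residues of the form $\theta+D$ or $\theta-D$. Its elements are pairwise compatible.

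**Step 1: three compatible residues determine a frame.** By the independence property of $D$, two nonzero residues $d_1-d_2$ and $d_3-d_4$ are compatible exactly when $d_1=d_3$ or $d_2=d_4$. Hence any three distinct, pairwise compatible residues have, up to translation and sign, the form $0,\ d_1-d,\ d_2-d$. The residues compatible with all three then form exactly the frame $D-d$.

All frames have the same size. It follows that a residue compatible with three elements of a frame belongs to that frame, and that distinct frames share at most two residues.

**Step 2: past activity is spread over many residues.** Let $y:\mathbb Z\to[0,1]$ be a nonzero sequence with $y_t\le I_t^+$ for all $t$. Every nonzero solution has this property. Put
$$z_t=\rho^{-t}y_t,\qquad Z_t=\sum_{s<t}z_s<\infty.$$
Since $I_t=\rho^t\sum_jk_jz_{t-j}$,
$$z_t\le\varepsilon\sum_{j=1}^{p-1}z_{t-j}.\tag{6}$$
So $Z_{t+1}\le(1+\varepsilon)Z_t$, and therefore $Z_t>0$ for every $t$.

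Let $\mu_t$ be the law of $s\bmod p$ when $s<t$ is chosen with probability $z_s/Z_t$. Sum (6) over the times before $t$ in one residue class. The windows on the right are disjoint, so
$$\mu_t(r)\le\varepsilon\quad\text{for every residue }r.\tag{7}$$
The definition of $k_j$ also gives
$$I_t\le\rho^tZ_t\Big[\varepsilon\,\mu_t(C(t))-\tfrac12\big(1-\mu_t(C(t))\big)\Big].\tag{8}$$
In particular,
$$y_t>0\quad\Longrightarrow\quad\mu_t(C(t))\ge1-2\varepsilon.\tag{9}$$

**Step 3: every nonzero solution is supported on one frame.** By (9), two independent samples from $\mu_t$ are incompatible with probability
$$\frac2{Z_t^2}\sum_{s<t}z_sZ_s\big(1-\mu_s(C(s))\big)\le2\varepsilon,$$
because $2\sum_{s<t}z_sZ_s\le Z_t^2$. By (7), they are equal with probability at most $\varepsilon$. So four independent samples are distinct and pairwise compatible with probability at least $1-18\varepsilon$. Condition on the first three and apply Step 1. This gives a frame $F_t$ with $\mu_t(F_t)\ge0.82$.

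Now $\mu_{t+1}(F_t)\ge0.82/1.01>0.8$. Distinct frames overlap in mass at most $2\varepsilon$, so $F_{t+1}=F_t$. Call this common frame $F$. If $y_t>0$, then $\mu_t(F\cap C(t))\ge0.8$. By (7), $t$ is compatible with at least three elements of $F$. Hence $t\in F\pmod p$.

**Step 4: solutions supported on a frame.** After a time shift, $F=D$ or $F=-D$.

Suppose $F=D$. Let $t=np+d'$, where $d'$ belongs to neuron $i'$ of layer $l$. No coefficient $-1/2$ contributes to $I_t$, and
$$I_t=\sum_iW_l(i',i)\,\bar y_i,\tag{10}$$
where $\bar y_i$ is the average of $y$ over the latest occurrence of the pool of neuron $i$ of layer $l-1$. This value is the same for every $d'$ in the pool of $i'$. So $y$ is constant on each occurrence of a pool, and these constants obey the network equations. Thus $y$ is a code.

Suppose $F=-D$. The lag from a time $\equiv-d'$ to a time $\equiv-d$ is $\equiv d'-d$. The same computation therefore shows that the layers occur in reverse order and obey
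$$w^{(l-1)}=\sigma\big(W_l^{\mathsf T}w^{(l)}-\beta\big).$$
By (4), layer $1$ consists of two equal halves $u\ge0$. In terms of the original $W_1$, the input to layer $0$ is then $(W_1-|W_1|)^{\mathsf T}u\le0$. So layer $0$ vanishes in every period, and all other layers vanish with it. This contradicts $y\ne0$.

Thus every solution is a shifted code; the zero solution is the code of the zero orbit. A solution that is positive at three residues of $D$ has frame $D$ by Step 1, so no shift is needed.

**Step 5: codes are solutions.** By (10), a code satisfies (3) at all times in $D\pmod p$. It vanishes at other times, so Step 2 applies to every nonzero code. A time $t\notin D\pmod p$ is compatible with at most two elements of $D$. Hence $\mu_t(C(t))\le2\varepsilon$, and (8) gives $I_t<0$. So (3) holds at $t$ too. Finally, (3) is invariant under time shifts. ∎

## 5. The arm

Apply Section 4 to either network of Lemma 3.

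### 5.1 Transitions

Use *positions* $0,1,\dots,2p-1$, and set $k_0=0$. The successor of $0$ is $0$, the successor of $2p-1$ is $p$, and otherwise the successor of $j$ is $j+1$. The states are the pairs $(j,+)$ and $(j,-)$, together with a *gate* $*$. Thus $|S|=4p+1$, independently of $e$.

At each step, with probability $1-\rho$, the arm *restarts* in a uniformly random state. Otherwise it enters a position $j$, and takes the sign $+$ with probability $\frac12-k_j$ and the sign $-$ with probability $\frac12+k_j$. The position is determined as follows.

- From $(i,\pm)$, it is the successor of $i$, under either action.
- From the gate, it is $1$ if the arm is active and $0$ if it is passive.

All transition probabilities are at least $m:=(1-\rho)/|S|$. The probability of moving to the gate is always exactly $m$.

For a vector $x$, write $x(+)$ for its total mass on states with sign $+$. Let $x^*$ be the stationary law of $P^0$, and set
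$$\alpha=x^*(+)-\beta m.$$
This is rational, and $0<\alpha<1-m$.

Let $\Delta=P^1(*,\cdot)-P^0(*,\cdot)$ and $\Delta_j=\Delta(P^0)^{j-1}$. To compute $\Delta_j$, couple two arms that leave the gate under opposite actions so that they restart together. They can differ after $j$ steps only if there has been no restart, which has probability $\rho^j$. It follows that $\Delta_j$ has total mass $0$, vanishes at the gate, is nonnegative outside position $0$, and satisfies
$$\Delta_j(+)=-\rho^jk_j,\qquad\|\Delta_j\|_1\le2\rho^j.\tag{11}$$
Put $\chi=\sum_{j\ge1}\Delta_j$. This is a computable rational vector, and $\chi(+)=-\kappa>0$.

### 5.2 Rewards and indices

Passive rewards are $0$. For $s\ne*$, fix distinct rational active rewards $R_s$, in $[1,2]$ for sign $+$ and in $[-2,-1]$ for sign $-$. Within each sign, give position $0$ the smallest reward. At the gate, set
$$R_*=-\sum_{s\ne*}\chi_s\max(R_s,0).$$
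By (11), $|R_*|\le8p$. So one fixed increasing affine map brings all rewards into $[0,1]$. It preserves indexability and the order of the indices, and multiplies gaps by a fixed constant. We work with the unscaled rewards.

**Lemma 5.** The arm is indexable. The index of $s\ne*$ is $R_s$, and the index of the gate is $0$.

*Proof.* For subsidy $\nu$, let $h_\nu(s)$ be the largest expected reward collected from $s$ before the first restart. It solves the average-reward optimality equation with gain $m\sum_sh_\nu(s)$.

At $s\ne*$ the action does not affect the transition, so the index is $R_s$. The gate can be re-entered only by a restart. Hence, using $\sum_s\chi_s=0$, the advantage of activating it is
$$\mathrm{Adv}(\nu)=R_*-\nu+\sum_{s\ne*}\chi_s(R_s-\nu)^+.$$
This vanishes at $\nu=0$. Between breakpoints its slope is $-1-\sum_{s\ne *:\,R_s>\nu}\chi_s$.

List the states other than the gate by decreasing reward, and consider the partial sums of $\chi$. They can decrease only at $(0,+)$, where they reach $-\kappa>0$, and at $(0,-)$, where they reach $0$. So all partial sums are nonnegative, and $\mathrm{Adv}$ is strictly decreasing. ∎

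### 5.3 Mean-field dynamics

The Whittle policy serves the $+$ states, then the gate, then the $-$ states. Therefore
$$\phi(x)=xP^0+u(x)\Delta,\qquad u(x)=\min\{x(*),\ (\alpha-x(+))^+\}.\tag{12}$$

**Lemma 6.** Entire orbits of $\phi$ correspond bijectively to solutions of (3), by
$$y_t=\frac{u(x_t)}m,\qquad x_t=x^*+m\sum_{j\ge1}y_{t-j}\Delta_j.\tag{13}$$
The only fixed point of $\phi$ is $x^*$.

*Proof.* On an entire orbit, $x_t(*)=m$. The matrix $P^0$ contracts differences of distributions by the factor $\rho$ in $\ell^1$. Iterating (12) from the distant past therefore gives the second formula in (13). By (11),
$$\alpha-x_t(+)=m(I_t-\beta),\tag{14}$$
so $y$ solves (3).

Conversely, given a solution $y$, define $x_t$ by (13). It is a probability vector, being the limit of the distributions obtained by starting at $x^*$ in the distant past and activating gate mass $my_s\le m$ at each time $s$. Equation (14) gives $u(x_t)=my_t$, so $x_{t+1}=\phi(x_t)$.

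A constant solution satisfies $y=\sigma(\kappa y-\beta)$, and (5) forces $y=0$. ∎

So the instances are regular after rescaling the rewards. By Proposition 4 and Lemma 6, the entire orbits of $\phi$ are, up to time shift, the images of the entire orbits of $G$. By (11) and (13), this correspondence preserves convergence to a periodic orbit, both as $t\to+\infty$ and as $t\to-\infty$.

**Proposition 7.**

- **(i)** If $e\in\mathcal A$, then (UGA) holds.
- **(ii)** If $e\in\mathcal B$, the periodic orbit $K$ of $\phi$ corresponding to $\Gamma$ is asymptotically stable and does not contain $x^*$.
- **(iii)** If $e\in\mathcal B$ and $\beta=0$, every $\omega$-limit set of $\phi$ meets the closure of the basin of $K$.

*Proof.* (i) The images of the simplex under $\phi^t$ are nested compact sets. Each point of their intersection lies on an entire orbit. By Lemma 3(i), the intersection is $\{x^*\}$, so the sets shrink to $x^*$.

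(ii) The code of $\Gamma$ is periodic and nonzero, so $x^*\notin K$. We claim that, for small $\delta$, an entire orbit that stays within $\delta$ of $K$ for all $t<0$ lies in $K$.

Since $K$ is finite and $\phi$ is Lipschitz, such an orbit follows one phase of $K$. After a time shift, its sequence $y$ therefore exceeds $3/4$ on the pools of $a$ and $b$ at all sufficiently negative times. By Proposition 4, $y$ is a code. Lemma 3(ii) proves the claim.

Suppose $K$ were not Lyapunov stable. Then for some $\delta'\in(0,\delta]$, orbits starting arbitrarily near $K$ would leave its $\delta'$-neighbourhood. By continuity, their first exit times would tend to infinity. Shift each exit time to $0$ and take a convergent subsequence. The limit is an entire orbit within $\delta'$ of $K$ for $t<0$ and at distance at least $\delta'$ at $t=0$, contradicting the claim.

Hence orbits starting near $K$ stay within $\delta$ of it. Their $\omega$-limit sets consist of entire orbits, so they lie in $K$ by the claim.

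(iii) An $\omega$-limit set is compact and contains an entire orbit. By Lemma 3(iii), that orbit converges to $x^*$, to $K$, or to the periodic orbit $K'$ corresponding to $\Gamma'$. So the set contains one of these three. The connecting orbits of Lemma 3(iii) put $x^*$ and $K'$ in the closure of the basin of $K$. ∎

## 6. From the mean field to $N$ arms

Consider any priority policy for an arm whose transition probabilities are at least $m>0$. Let $\phi$ be its mean-field map and $\pi_N$ the stationary law of $X_t$. Hoeffding's inequality and the Lipschitz property of $\phi$ give, for each $T$, constants $C,c'>0$ such that
$$\mathbb P\Big(\max_{t\le T}\|X_t-\phi^t(X_0)\|\ge\delta\Big)\le Ce^{-c'N\delta^2}\tag{15}$$
for all $\delta>0$ and all initial states.

**Lemma 8.**

- **(a)** (UGA) implies (HT) and $\mathbb E_{\pi_N}\|X-x^*\|=O(N^{-1/2})$.
- **(b)** Let $K$ be an asymptotically stable periodic orbit and $U$ an open neighbourhood of it. There are a neighbourhood $V$ of $K$ and $c_1>0$ such that, from any state in $V$, the chain stays in $U$ for $e^{c_1N}$ steps with probability $1-o(1)$, uniformly.
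- **(c)** If also every $\omega$-limit set meets the closure of the basin of $K$, then $\pi_N$ converges weakly to the uniform law on $K$.

*Proof.* (a) Fix a neighbourhood of $x^*$. By (UGA) and (15), for suitable $T$ and large $N$, each block of $T$ steps ends in it with probability at least $1/2$. This gives (HT).

The point $x^*$ is in the relative interior of the simplex, and $\phi$ is piecewise affine. So $z\mapsto\phi(x^*+z)-x^*$ is positively homogeneous on some ball $\|z\|\le r_0$. By (UGA) and continuity, there is $r>0$ such that orbits starting within $r$ of $x^*$ stay within $r_0$. Choose $T$ with $\|\phi^T(x)-x^*\|\le r/2$ for all $x$. Then
$$\|\phi^T(x)-x^*\|\le\tfrac12\|x-x^*\|\quad\text{for all }x,$$
directly outside the $r$-ball and by scaling inside it. In stationarity, (15) now gives
$$\mathbb E\|X-x^*\|\le\tfrac12\mathbb E\|X-x^*\|+O(N^{-1/2}).$$

(b) Choose a compact neighbourhood $V$ of $K$, inside the basin, whose forward orbits stay in a compact subset of $U$. Choose $T$ with $\phi^T(V)\subset\operatorname{int}V$. By (15), a block of $T$ steps begun in $V$ stays in $U$ and ends in $V$, except with probability at most $Ce^{-2c_1N}$ for some $c_1>0$. Take a union bound over the blocks.

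(c) Fix $U$, and take $V$ and $c_1$ from (b). Choose $\delta\in(0,m)$ with $\log(1+\delta/m)\le c_1/2$.

For each $x$ there are $t\ge1$ and a point $x'$ of the basin such that $w=x'-\phi^t(x)$ satisfies $\|w\|_\infty<\delta$. Choose $t'$ with $\phi^{t'}(x')\in\operatorname{int}V$. Modify the process by adding $w$ to every row of $P^0$ and $P^1$, at step $t$ only. The modified matrices are stochastic, and the mean-field map at that step is $\phi+w$.

The bound (15) applies equally to the modified process and its mean-field orbit. So for large $N$, from every starting state in some neighbourhood of $x$, the modified process is in $V$ at time $t+t'$ with probability at least $1/2$. Its likelihood ratio with respect to the true process is at most $(1+\delta/m)^N\le e^{c_1N/2}$. The true probability is therefore at least $\frac12e^{-c_1N/2}$.

Finitely many of these neighbourhoods cover the simplex. Hence the expected time to reach $V$ is $O(e^{c_1N/2})$, uniformly in the starting state. By Markov's inequality and (b), the chain is in $U$ at time $\lfloor e^{c_1N}\rfloor$ with probability $1-o(1)$, again uniformly. Thus $\pi_N(U)\to1$.

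Every weak limit of $\pi_N$ is therefore supported on $K$. By (15) it is $\phi$-invariant, so it is uniform on $K$. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** Take $\beta=0$, so that $\alpha=x^*(+)$. Let $\gamma$ be the optimal gain of a single arm at subsidy $0$. By Lemma 5, the slack in its optimality equation is $|R_s|$ when a $+$ state is passive or a $-$ state is active, and is $0$ otherwise.

Sum the optimality equation over arms and time. This shows that the average reward per arm of any policy is $\gamma$ minus its average slack. So no policy earns more than $\gamma$. A priority policy earns $\gamma-\mathbb E_{\pi_N}\Lambda(X)$, where $\Lambda(x)$ is its slack per arm at $x$, a Lipschitz function.

Consider the priority policy obtained from Whittle's by moving the gate to the last place. After one mean-field step the gate has mass $m<1-\alpha$, so it is not activated and the dynamics are $x\mapsto xP^0$. This policy thus satisfies (UGA) with fixed point $x^*$, and its slack at $x^*$ is $0$. By Lemma 8(a), it earns $\gamma-O(N^{-1/2})$. Consequently, for the Whittle policy,
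$$\mathrm{gap}_N=\mathbb E_{\pi_N}\Lambda(X)+O(N^{-1/2}).$$

If $e\in\mathcal A$, then (UGA) holds by Proposition 7(i). Since $\Lambda(x^*)=0$, Lemma 8(a) gives $\mathrm{gap}_N=O(N^{-1/2})$.

If $e\in\mathcal B$, Proposition 7 and Lemma 8(c) show that $\mathrm{gap}_N$ converges to the average of $\Lambda$ over $K$. At least $x(+)-\alpha$ of the $+$ mass is passive, so $\Lambda(x)\ge x(+)-\alpha$. Let $\bar y$ be the time average of the code of $\Gamma$. The pool of $a$ equals $1$ in every period, so $\bar y\ge1/p$. Averaging (14) over $K$ and using (5),
$$\lim_N\mathrm{gap}_N\ \ge\ -m\kappa\bar y\ \ge\ m/p.$$
Neither $m$, nor $p$, nor the rescaling of the rewards depends on $e$. This gives the constant $c$. ∎

**Proof of Theorem 2.** Take $\beta=1$, so that $\alpha=x^*(+)-m$. The $+$ state of lowest index is $(0,+)$. Its stationary mass exceeds $m$, because it can be entered without a restart. So the budget runs out strictly inside that state, and $x^*$ is nonsingular. Near $x^*$ we have $u(x)=0$, so $\phi(x)=xP^0$ is a contraction there.

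If $e\in\mathcal A$, Proposition 7(i) gives (UGA) and (GA), and Lemma 8(a) gives (HT).

If $e\in\mathcal B$, the orbit $K$ contradicts (GA) and (UGA). Apply Lemma 8(b) with $U$ disjoint from a neighbourhood of $x^*$. From states in $V$, the expected time to reach that neighbourhood is at least $(1-o(1))e^{c_1N}$. ∎

**Proof of Theorem 3.** Take $\beta=0$. On the space of vectors $z\in\mathbb R^S$ with total mass $0$ and $z(*)=0$, define
$$\psi(z)=zP^0+\max(0,-z(+))\,\Delta.$$
In a rational basis this has the stated form. It is positively homogeneous, and $\phi(x^*+z)=x^*+\psi(z)$ for small $z$.

If $e\in\mathcal A$, (UGA) makes $0$ locally asymptotically stable for $\psi$. By homogeneity it is globally asymptotically stable.

If $e\in\mathcal B$, consider the orbit (2) and put $T=p|O|$. In the distant past no neuron saturates, so its code satisfies $y_{t+T}=2y_t$. By (13), $z_t=x_t-x^*$ satisfies $z_{t+T}=2z_t$ for all sufficiently negative $t$. These vectors tend to $0$ as $t\to-\infty$, and they are nonzero because the orbit converges to $K$. Hence $\psi^T(z)=2z$ for some $z\ne0$, and by homogeneity the trajectory of $z$ is unbounded.

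An algorithm for either property in Theorem 3 would therefore separate $\mathcal A$ from $\mathcal B$. ∎
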